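\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\let\eps=\varepsilon
\let\emptyset=\varnothing
\def\EE{\mathbb E}
\def\FF{\mathbb F}
\def\ZZ{\mathbb Z}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cX{\mathcal X}
\def\fA{\mathfrak A}
\def\fB{\mathfrak B}
\def\fF{\mathfrak F}
\def\rmlabel{\upshape({\itshape\roman*\,})}
\def\alabel{\upshape({\itshape\alph*\,})}

\begin{document}
\title[Vanishing Tur\'an densities]{Vanishing Tur\'an densities for all notions of uniformly dense and quasirandom hypergraphs}
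\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every simplicial complex $\cS$ on $[k]$ defines a notion of uniform density and a notion of quasirandomness for $k$-uniform hypergraphs, each with its own Tur\'an density. For all $k$ and $\cS$ we show that either density of a hypergraph $F$ vanishes if and only if $F$ has a quotient that collapses along $\cS$. In particular, this characterises the hypergraphs forced by quasirandom links of every positive density. We also show that zero is a jump precisely when $\cS$ is a skeleton or a point.
\end{abstract}

\maketitle

\section{Introduction}

We consider Tur\'an problems for $k$-uniform hypergraphs, or \emph{$k$-graphs}, where $k\ge3$ is fixed. Forbidden hypergraphs will always have at least one edge. Erd\H os~\cite{Er64} proved that the Tur\'an density $\pi(F)$ vanishes if and only if $F$ is $k$-partite, and that it is at least $k!/k^k$ otherwise.

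Erd\H os and S\'os~\cite{ES} asked what happens when the edges of the host hypergraph are required to be uniformly distributed. There are many inequivalent ways to make this precise. They form a hierarchy indexed by set systems, whose quasirandom properties were studied in~\cite{ACHPS,Tow} and whose Tur\'an densities were introduced by Reiher, R\"odl, and Schacht~\cite{RRS-Mantel}. Our aim is to extend Erd\H os's theorem to the entire hierarchy.

By a \emph{complex} we mean a family $\cS$ of proper subsets of $[k]$ that contains $\emptyset$ and is closed under taking subsets. Its images under the permutations of $[k]$ are its \emph{copies}.

\begin{dfn}\label{def:dense}
Let $H=(V,E)$ be a $k$-graph. For a family $\cG=(G_S)_{S\in\cS}$ of sets $G_S\subseteq V^S$ put
\[
\cK(\cG)=\{v\in V^k\colon v|_S\in G_S\text{ for all }S\in\cS\}
\]
and let $e(\cG)$ count the $v\in\cK(\cG)$ with $\{v_1,\dots,v_k\}\in E$. We call $H$ \emph{$(\eta,d,\cS)$-dense} if
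\[
e(\cG)\ge d\,|\cK(\cG)|-\eta|V|^k
\]
for every $\cG$, and \emph{$(\eta,d,\cS)$-quasirandom} if $\big|e(\cG)-d\,|\cK(\cG)|\big|\le\eta|V|^k$ for every $\cG$.
\end{dfn}

Let $\pi_\cS(F)$ be the supremum of all $d\in[0,1]$ such that for every $\eta>0$ there are arbitrarily large $F$-free $(\eta,d,\cS)$-dense $k$-graphs. Define $\pi'_\cS(F)$ in the same way with quasirandom $k$-graphs, so that $\pi'_\cS(F)\le\pi_\cS(F)$.

Several familiar parameters arise in this way. The \emph{skeleta} $\{S\colon |S|<j\}$, where $j\in[k]$, give the classical Tur\'an density for $j=1$ and the density of Erd\H os and S\'os for $j=2$. The value of the latter for the tetrahedron was recently found in~\cite{Bucic,KKLLSW}. The \emph{simplex} $\{S\colon S\subseteq[\ell]\}$ corresponds to a minimum $\ell$-degree condition, and we call the complexes $\{\emptyset,\{i\}\}$ \emph{points}. For $k=3$ the \emph{cherry} $\wedge$, generated by $\{1,2\}$ and $\{2,3\}$, describes hypergraphs with dense or quasirandom links. Here $\pi_\wedge(K_4^{(3)})=0$ by~\cite{RRS-cherry}, while Berger, Piga, Reiher, R\"odl, and Schacht~\cite{BPRRS} proved $\pi'_\wedge(K_5^{(3)})=\pi_\wedge(K_5^{(3)})=1/3$ and asked when these two densities differ.

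So far the equation $\pi_\cS(F)=0$ has been studied for one family of complexes at a time. Skeleta were treated in~\cite{RRS-null,LWZ,LL} and simplices in~\cite{DLLWY,KPSS,DHJLL,LZ}. For $k=3$, Schacht~\cite{ICM} asked about the complex generated by $\{1\}$ and $\{2,3\}$ and about the cherry. These questions were answered by Lamaison~\cite{Lam} and by Lin, Ma, and Zhou~\cite{LMZ}, respectively. Skeleta and simplices account for $7$ of the $28$ non-isomorphic complexes for $k=4$ and for $9$ of the $208$ for $k=5$. As far as we know, the equation $\pi'_\cS(F)=0$ was open even for the cherry.

To state our criterion, put $\Theta=\{T\colon\emptyset\ne T\subsetneq[k]\}$. For a $k$-element subset $e=\{v_1<\dots<v_k\}$ of an ordered set and $T\subseteq[k]$ write $e_T=\{v_i\colon i\in T\}$. The sets $e_T$ with $T\in\Theta$ are the \emph{faces} of $e$, and the faces of a hypergraph are those of its edges. A \emph{pattern} is a map $p$ from $\Theta$ to some set of labels. Given a labelling $\lambda$ of the faces, the pattern of $e$ is $T\mapsto\lambda(e_T)$. An \emph{occurrence} of a label in a set $Y$ of patterns is a pair $(p,T)\in Y\times\Theta$ such that $p(T)$ is this label.

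\begin{dfn}\label{def:coll}
A $k$-graph $F$ is \emph{$\cS$-collapsible} if its vertices can be ordered and its faces can be labelled so that the distinct patterns of its edges have an enumeration $p_1,\dots,p_r$ with the following property. For every $i\in[r]$ there is a copy $\cS_i$ of $\cS$ such that each label $p_i(T)$ with $T\in\Theta\setminus\cS_i$ occurs only once in $\{p_1,\dots,p_i\}$.
\end{dfn}

One should think of identifying faces with equal labels and edges with equal patterns. In the quotient we can remove $p_r,\dots,p_1$ in turn, each being attached to the rest only along a copy of $\cS$. The definition is modelled on Lamaison's min-layered and max-layered $3$-graphs~\cite{Lam}, which are its instances for the two complexes in Schacht's questions.

\begin{thm}[Main result]\label{thm:main}
For every complex $\cS$ and every $k$-graph $F$ the following are equivalent.
\begin{enumerate}[label=\rmlabel]
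\item\label{it:m1} $\pi_\cS(F)=0$.
\item\label{it:m2} $\pi'_\cS(F)=0$.
\item\label{it:m3} $F$ is $\cS$-collapsible.
\end{enumerate}
\end{thm}

\begin{exmp}
Let $\cS$ be generated by all but one of the $(k-1)$-subsets of $[k]$, so that $\cS$ is a cherry for $k=3$. Then $\pi_\cS(K_{k+1}^{(k)})=0$ if and only if $k$ is odd.

Indeed, for odd $k$ split the vertices into consecutive pairs. Label each $(k-1)$-set by the sizes of its intersections with these pairs, and give all smaller sets a common label. There is one pattern for every pair, and the label of the complement of this pair occurs only once. Conversely, if the clique is collapsible, we can greedily assign elements of $\FF_2$ to the labels so that the $(k-1)$-subsets of every edge sum to $1$. Adding these equations gives $0=k+1$ in $\FF_2$.
\end{exmp}

The \emph{link} of a vertex $x$ in a $3$-graph $(V,E)$ is the graph on $V$ whose edges are the pairs $yz$ with $xyz\in E$. It is \emph{$(\delta,d)$-quasirandom} if every $X\subseteq V$ spans $d|X|^2/2\pm\delta|V|^2$ edges. In the following consequence of our proof the ``if'' part is contained in~\cite{LMZ}, and the ``only if'' part is new.

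\begin{cor}\label{cor:links}
Let $F$ be a $3$-graph. For every $d>0$ there is $\delta>0$ such that $F$ is contained in every sufficiently large $3$-graph all of whose links are $(\delta,d)$-quasirandom, if and only if $F$ is $\wedge$-collapsible.
\end{cor}

We also determine when the second half of Erd\H os's theorem persists. Zero is a \emph{jump} for $\pi_\cS$ if the positive values of $\pi_\cS(F)$ are bounded away from zero, and likewise for $\pi'_\cS$. This holds for the density of Erd\H os and S\'os~\cite{RRS-null}. It fails for the codegree density~\cite{PS} and for the two complexes in Schacht's questions~\cite{LMZ}.

\begin{thm}\label{thm:jump}
Zero is a jump for $\pi_\cS$ if and only if $\cS$ is a skeleton or a point. The same holds for $\pi'_\cS$.
\end{thm}

In Section~\ref{sec:red} we reduce Theorem~\ref{thm:main} to a construction (Proposition~\ref{prop:palette}) and an embedding result (Proposition~\ref{prop:ext}). After collecting standard tools in Section~\ref{sec:prelim}, we prove the embedding result in Section~\ref{sec:ext} by means of structural Ramsey theory. The construction, in Section~\ref{sec:palette}, iterates the obstruction modulo $3$ used for $K_5^{(3)}$ in~\cite{BPRRS}. Theorem~\ref{thm:jump} is proved in Section~\ref{sec:jump}.

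\section{Palettes and realisable patterns}\label{sec:red}

Our lower bounds come from random colourings of faces, a method that goes back to R\"odl~\cite{Ro86}.

\begin{dfn}
A \emph{palette} is a set $P\subseteq C^\Theta$, where $C$ is a finite non-empty set of colours. It is \emph{$(d,\cS)$-dense} if for every copy $\cS'$ of $\cS$ and every map $\cS'\cap\Theta\to C$ a proportion of at least $d$ of the extensions to $\Theta$ belongs to $P$. It is \emph{$(d,\cS)$-regular} if this proportion is always exactly $d$. A $k$-graph is \emph{$P$-colourable} if it has a vertex ordering and a colouring of its faces for which the pattern of every edge is in $P$.
\end{dfn}

\begin{lemma}\label{lem:sample}
Suppose $F$ is not $P$-colourable. If $P$ is $(d,\cS)$-dense, then $\pi_\cS(F)\ge d$. If $P$ is $(d,\cS)$-regular, then $\pi'_\cS(F)\ge d$.
\end{lemma}

\begin{prop}\label{prop:palette}
If $F$ is not $\cS$-collapsible, then for some $d>0$ there is a $(d,\cS)$-regular palette $P$ such that $F$ is not $P$-colourable.
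\end{prop}

For upper bounds we pass to a limit object. A Borel function $W\colon[0,1]^\Theta\to[0,1]$ is \emph{$(d,\cS)$-dense} if for every copy $\cS'$ of $\cS$ and every choice of the coordinates in $\cS'\cap\Theta$ the integral of $W$ over the other coordinates is at least $d$. For an ordered $k$-graph $F$ let $x=(x_g)$ have one coordinate in $[0,1]$ for each $g\subseteq V(F)$ with $0<|g|<k$. We write $x_e=(x_{e_T})_{T\in\Theta}$ for $k$-sets $e$, and
\[
t(F,W)=\int\prod_{e\in E(F)}W(x_e)\,dx\,.
\]

\begin{lemma}\label{lem:limit}
If $\pi_\cS(F)>d>0$, then there is a $(d,\cS)$-dense function $W$ such that $t(F,W)=0$ for every ordering of $F$.
\end{lemma}

It will be essential to embed all hypergraphs with a given set of patterns at once.

\begin{dfn}
A \emph{structure} $\fA$ is a finite ordered set with a labelling of all its subsets of sizes $1,\dots,k-1$. For a finite set $Y$ of patterns, $\fA[Y]$ is the ordered $k$-graph whose edges are the $k$-subsets of $\fA$ with pattern in $Y$. We call $Y$ \emph{realisable} in $W$ if $t(\fA[Y],W)>0$ for every structure $\fA$.
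\end{dfn}

\begin{prop}\label{prop:ext}
Let $d>0$, let $W$ be $(d,\cS)$-dense, and let $Y$ be realisable in $W$.
\begin{enumerate}[label=\alabel]
\item\label{it:one} Let $p\notin Y$ be a pattern such that each label $p(T)$ with $T\in\Theta\setminus\cS$ occurs only once in $Y\cup\{p\}$. Then $Y\cup\{p\}$ is realisable.
\item\label{it:two} Let $T_0$ be a minimal member of $\Theta\setminus\cS$, let $M>1/d$, and let $p_1,\dots,p_M\notin Y$ be distinct patterns that agree on all non-empty subsets of $T_0$. Suppose that in $Y\cup\{p_1,\dots,p_M\}$ the label $p_1(T_0)$ occurs only $M$ times, and each label $p_a(T)$ with $T\in\Theta\setminus\cS$ and $T\ne T_0$ occurs only once. Then $Y\cup\{p_a,p_b\}$ is realisable for some $a\ne b$.
\end{enumerate}
\end{prop}

Part~\ref{it:two} is needed only for Theorem~\ref{thm:jump}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly \ref{it:m1} implies \ref{it:m2}. Proposition~\ref{prop:palette} and Lemma~\ref{lem:sample} show that \ref{it:m2} implies \ref{it:m3}.

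Now let $F$ be $\cS$-collapsible with patterns $p_1,\dots,p_r$ and suppose $\pi_\cS(F)>d>0$. Take $W$ from Lemma~\ref{lem:limit}. The empty set of patterns is realisable. Applying Proposition~\ref{prop:ext}\,\ref{it:one} with $\cS_1,\dots,\cS_r$ in place of $\cS$, we find that $Y=\{p_1,\dots,p_r\}$ is realisable. Extend the labelling of $F$ to a structure $\fA$. Then $F\subseteq\fA[Y]$, so $t(F,W)\ge t(\fA[Y],W)>0$, a contradiction.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Ramsey's theorem for structures}
Isomorphisms of structures preserve the order and the labels, and a \emph{copy} of $\fB$ in $\fF$ is a subset of $\fF$ inducing a structure isomorphic to $\fB$. We use the following theorem of Ne\v set\v ril and R\"odl~\cite{NR} and of Abramson and Harrington~\cite{AH}.

\begin{thm}\label{thm:NR}
Consider structures with labels in a fixed finite set. For every structure $\fB$ and every integer $r$ there is a structure $\fF$ such that every $r$-colouring of the subsets of $\fF$ admits a copy of $\fB$ in which the colour of a subset depends only on the isomorphism type of the structure it induces. \qed
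\end{thm}

\subsection{Random hypergraphs from palettes}
The next proof uses the doubling argument familiar from the theory of quasirandom hypergraphs~\cite{ACHPS,Tow}.

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Colour the subsets of $V=[n]$ of sizes $1,\dots,k-1$ independently and uniformly from $C$. Let $H$ consist of the $k$-sets with pattern in $P$, so that $H$ is $F$-free.

For $v\in V^k$ and $T\subseteq[k]$ put $v(T)=\{v_i\colon i\in T\}$. If the entries of $v$ are distinct, let $\rho(v)$ be the probability that $v([k])$ is an edge, conditioned on the colours of the sets $v(S)$ with $S\in\cS\cap\Theta$. The positions of these sets within $v([k])$ come from a copy of $\cS$. Hence $\rho(v)\ge d$, with equality in the regular case. Put $h(v)=\mathbf 1[v([k])\in E(H)]-\rho(v)$, and put $h(v)=0$ if $v$ has a repeated entry. It suffices to find a colouring for which $\sum_{v\in\cK(\cG)}h(v)=o(n^k)$ uniformly in $\cG$.

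Write $\cS=\{S_1,\dots,S_r\}$ and apply the Cauchy--Schwarz inequality $r$ times. In step $s$ we keep the variables with index in $S_s$, discard the factors involving $G_{S_s}$, and duplicate all other variables. This gives
\begin{equation}\label{eq:CS}
\Big|n^{-k}\sum_{v\in\cK(\cG)}h(v)\Big|^{2^r}\le\EE_v\prod_{\omega\in\{0,1\}^r}h(v^\omega)\,.
\end{equation}
Here $v_i^\omega$ and $v_i^{\omega'}$ denote the same variable if $\omega_s=\omega'_s$ for all $s$ with $i\notin S_s$, and the different variables are independent and uniform in $V$. The right side does not depend on $\cG$.

Suppose all variables take distinct values. If $\omega_s=1$, then $v^0([k])\cap v^\omega([k])\subseteq v^0(S_s)$. So the colours of the sets $v^0(T)$ with $T\in\Theta\setminus\cS$ influence only the factor $h(v^0)$, and its average over these colours is zero. Thus the right side of~\eqref{eq:CS} has expectation $O(1/n)$ over the colouring, and the lemma follows.
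\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:links}]
A $3$-graph whose links are $(\delta,d)$-quasirandom is $(O(\delta),d,\wedge)$-dense, as one sees by summing over the middle vertex of the cherry. So the ``if'' part follows from Theorem~\ref{thm:main}.

If $F$ is not $\wedge$-collapsible, apply the construction above to the palette of Proposition~\ref{prop:palette}. Fix a vertex $x$ and condition on the colours of all vertices and of all pairs containing $x$. The edges of the link of $x$ now appear independently with probability $d$. By Hoeffding's inequality and a union bound over $x$ and $X\subseteq V$, for every $\delta>0$ all links are $(\delta,d)$-quasirandom with high probability.
\end{proof}

\subsection{Limits of dense hypergraphs}
We use the correspondence principle of Elek and Szegedy~\cite{ESz}. Let $H_n=(V_n,E_n)$ be $k$-graphs with $|V_n|\to\infty$. Let $\mathbf V$ and $\mathbf E\subseteq\mathbf V^k$ be the ultraproducts of their vertex and edge sets, with the Loeb measure. Then there are a measure preserving map
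\[
\varphi=(\varphi_T)\colon\mathbf V^k\to[0,1]^{\Theta\cup\{[k]\}},
\]
where $\varphi_T$ is a measurable function of the coordinates in $T$, and a symmetric Borel set $U$ with $\mathbf E=\varphi^{-1}(U)$ up to a null set. Moreover, let $W$ arise from $\mathbf 1_U$ by integrating out the coordinate $[k]$. Then for every ordered $k$-graph $F$ the number $t(F,W)$ is the ultralimit of the homomorphism densities of $F$ in $H_n$.

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Apply this to $F$-free $(1/n,d,\cS)$-dense hypergraphs $H_n$. Then $t(F,W)=0$. Let $\cS'$ be a copy of $\cS$; by symmetry $H_n$ is also $(1/n,d,\cS')$-dense. Consider a box $B$ that restricts each coordinate $T\in\cS'\cap\Theta$ to an interval $B_T$ and leaves the others free. Up to a null set, $\varphi_T^{-1}(B_T)$ is the cylinder over an ultraproduct of subsets of $V_n^T$. Hence the measure of $U\cap B$ is at least $d$ times that of $B$.

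As the box was arbitrary, the integral of $W$ over the coordinates outside $\cS'$ is at least $d$ almost everywhere. For every $\c S'$ we set $W=1$ above the exceptional null set, which does not change $t(F,W)$.
\end{proof}

\section{Extending realisable sets of patterns}\label{sec:ext}

\subsection{Plan}
In this section we prove Proposition~\ref{prop:ext}. Having realised the old edges, we choose the coordinates of the new faces at random. Each new edge then appears with probability at least $d$, and we have to show that all of them can appear together. If the new edges formed a $k$-partite hypergraph that we could place freely, this would follow from convexity.

We use Theorem~\ref{thm:NR} to make the probability in question depend only on an isomorphism type. We then show that it is invariant under three local moves, which suffice to make the new edges partite. Throughout, structures take their labels in a fixed finite set containing all labels in the proposition and one further label $0$. Any other labels could be replaced by $0$.

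\subsection{Values of configurations}
A \emph{realisation} of a structure $\fB$ is a vector $x=(x_g)$ with $W(x_e)>0$ for all edges $e$ of $\fB[Y]$. By assumption, the realisations form a set of positive measure. Take independent uniform random variables $y_{T,g}\in[0,1]$, where $T\in\Theta\setminus\cS$ and $g$ is a $|T|$-subset of $\fB$. For every $k$-subset $e$ of $\fB$ define
\[
Z_e=W\big((x_{e_T})_{T\in\cS\cap\Theta},\,(y_{T,e_T})_{T\in\Theta\setminus\cS}\big)\,.
\]
Then $0\le Z_e\le1$ and $\EE Z_e\ge d$. Two $k$-sets $e,e'$ \emph{share a variable} if $e_T=e'_T$ for some $T\in\Theta\setminus\cS$.

A \emph{configuration} $\cC=(\fA,E)$ is a structure together with an arbitrary set $E$ of $k$-subsets, called its edges. If $\fA$ is an induced substructure of $\fB$, the \emph{value} of $\cC$ is
\[
I_x(\cC)=\EE\prod_{e\in E}Z_e\,.
\]

\begin{lemma}\label{lem:Phi}
There is a function $\Phi$ from the isomorphism types of configurations to $[0,1]$ with the following property. For every structure $\fB$ and every $\eps>0$, the realisations $x$ of $\fB$ such that $|I_x(\cC)-\Phi(\cC)|\le\eps$ for all configurations $\cC$ in $\fB$ form a set of positive measure.
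\end{lemma}

We call such realisations \emph{$\eps$-good}.

\begin{proof}
Let $\fB_n$ contain a copy of every structure on at most $n$ vertices. A realisation $x$ of any structure colours each subset $A$ of size at most $n$ by the list of the numbers $\lfloor nI_x(A,E)\rfloor$, where $E$ runs through all edge sets on the ordered set $A$. Give larger subsets one extra colour. The number of colours depends only on $n$. Let $\fF$ be provided by Theorem~\ref{thm:NR} for $\fB_n$ and this number.

For each realisation $x$ of $\fF$ we obtain a copy of $\fB_n$, and a function $\Phi_n$ on the types with at most $n$ vertices, such that $\Phi_n(\cC)=\lfloor nI_x(\cC)\rfloor/n$ within this copy. There are finitely many possibilities for the copy and the function, so one of them occurs for a set of positive measure. By Fubini's theorem, the restrictions to the copy give a set of realisations of $\fB_n$ of positive measure whose values are within $1/n$ of $\Phi_n$. Now let $\Phi$ be the pointwise limit of a subsequence of $(\Phi_n)$.
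\end{proof}

\subsection{Three moves}
To \emph{blow up} a structure, we replace vertices by sets of clones, placed consecutively unless stated otherwise. A set containing at most one clone of each vertex inherits its label, and all other sets receive the label $0$. Note that deleting a vertex that lies in no edge does not change $\Phi$.

\begin{lemma}\label{lem:moves}
We have $\Phi(\cC)=\Phi(\cC')$ whenever $\cC'$ arises from $\cC$ by one of the following moves.
\begin{enumerate}[label=\rmlabel]
\item\label{it:rel} \emph{Relabelling.} Change the label of a set that is contained in no edge.
\item\label{it:swap} \emph{Swapping.} Exchange in the order two consecutive vertices that lie in no common edge.
\item\label{it:split} \emph{Splitting.} Partition the edges through a vertex into $E'$ and $E''$ so that no edge of $E'$ shares a variable with an edge of $E''$. Replace the vertex by two clones, using the first in $E'$ and the second in $E''$.
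\end{enumerate}
\end{lemma}

\begin{proof}
In each case we fix $\eps>0$ and a large integer $n$, and work with an $\eps$-good realisation of a suitable blow-up. We then let $n\to\infty$ and $\eps\to0$.

\ref{it:rel} Let the set be $g=\{g_1,\dots,g_j\}$. For large $n$ there is a map $\sigma\colon[n]^j\to\{-1,1\}$ with
\begin{equation}\label{eq:disc}
\Big|\sum_{a\in[n]^j}\sigma(a)f_1(a)\cdots f_j(a)\Big|\le\eps n^j
\end{equation}
for all $f_1,\dots,f_j\colon[n]^j\to[0,1]$ such that $f_i$ does not depend on $a_i$. Indeed, by multilinearity it suffices to consider the $2^{jn^{j-1}}$ tuples of $\{0,1\}$-valued functions, and so a random $\sigma$ works by Hoeffding's inequality.

Blow up each $g_i$ into $n$ clones. Give the copy of $g$ indexed by $a\in[n]^j$ its label from $\cC$ if $\sigma(a)=1$, and its label from $\cC'$ otherwise. Accordingly, $a$ determines a copy $\cC_a$ of $\cC$ or of $\cC'$. Every edge misses some $g_i$. Hence, for fixed $y$, the product of the $Z_e$ over the edges of $\cC_a$ has the form $f_1(a)\cdots f_j(a)$. Taking expectations in~\eqref{eq:disc} gives $|\sum_a\sigma(a)I_x(\cC_a)|\le\eps n^j$. Since also $|\sum_a\sigma(a)|\le\eps n^j$, we get $\Phi(\cC)-\Phi(\cC')=O(\eps)$.

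\ref{it:swap} Let the vertices be $u<v$. Blow up $u$ into clones placed as
\[
u_1<\dots<u_n<v<u_{n+1}<\dots<u_{2n}\,.
\]
Let $A_a$ be the product of the $Z_e$ over the edges through $u$, with $u_a$ in place of $u$. Let $R$ be the product over the remaining edges. Up to an error of $\eps$, the expectation $\EE(A_aR)$ equals $\Phi(\cC)$ for $a\le n$ and $\Phi(\cC')$ for $a>n$.

No edge through $u$ contains $v$. So the numbers $\EE(A_aA_b)$ with $a\ne b$ are values of configurations that omit $v$ and are isomorphic to each other. Therefore $\Delta=\frac1n\big(\sum_{a\le n}A_a-\sum_{a>n}A_a\big)$ satisfies $\EE\Delta^2\le2/n+4\eps$, and
\[
|\Phi(\cC)-\Phi(\cC')|\le|\EE(\Delta R)|+2\eps\le\sqrt{2/n+4\eps}+2\eps\,.
\]

\ref{it:split} Blow up the vertex into $v_1<w_1<\dots<v_n<w_n$. Let $A_a$ be the product of the $Z_e$ over $E'$ using $v_a$. Let $B_a$ and $B'_a$ be the products over $E''$ using $v_a$ and $w_a$, respectively, and let $R$ be the product over the remaining edges. With $\Delta=\frac1n\sum_aA_a(B_a-B'_a)$ we again have $|\Phi(\cC)-\Phi(\cC')|\le|\EE(\Delta R)|+2\eps$.

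By hypothesis, the family $(A_a)$ and the family $(B_a,B'_a)$ depend on disjoint sets of variables. Hence
\[
\EE\Delta^2=\frac1{n^2}\sum_{a,b}\EE(A_aA_b)\,\EE\big((B_a-B'_a)(B_b-B'_b)\big)\,.
\]
For $a\ne b$ the last factor expands into the values of four isomorphic configurations, two with each sign. So it is at most $4\eps$ in absolute value, and $\EE\Delta^2\le1/n+4\eps$.
\end{proof}

\subsection{Reduction to sunflowers}
We treat both parts of Proposition~\ref{prop:ext} together, putting $M=1$, $p_1=p$, and $T_0=\emptyset$ in part~\ref{it:one}.

Let $\emptyset\ne J\subseteq[M]$. The \emph{roles} for $J$ are the elements $i\in T_0$ and the pairs $(i,a)$ with $i\in[k]\setminus T_0$ and $a\in J$. We order them first by $i$ and then by $a$. Let $\cU_J$ be the configuration on the roles with edges
\[
e^a=T_0\cup\{(i,a)\colon i\notin T_0\}\qquad(a\in J)\,.
\]
Its labels are such that $e^a$ has pattern $p_a$ and all sets that are not faces have label $0$. This is consistent, because the patterns agree on the subsets of $T_0$.

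\begin{lemma}\label{lem:sun}
Let $\fA$ be a structure, and let $E$ consist of its $k$-subsets with pattern in $\{p_a\colon a\in J\}$. If $\Phi(\cU_J)>0$, then $\Phi(\fA,E)>0$.
\end{lemma}

\begin{proof}
In an edge with pattern $p_a$ we assign to the $i$-th vertex the role $i$ if $i\in T_0$, and the role $(i,a)$ otherwise. We claim that if distinct edges $e,e'\in E$ share a variable, then every $v\in e\cap e'$ has the same role in both.

Let $g=e_T=e'_T$ with $T\in\Theta\setminus\cS$. If $v\in g$, then $v$ has the same position $i\in T$ in both edges. The label of $g$ shows that they have the same pattern or that $T=T_0$, and either way the roles agree. If $v\notin g$, then $g\cup\{v\}=e_U=e'_{U'}$ for some $U,U'\in\Theta$ properly containing $T$. Since $T\notin\cS$, we have $U\notin\cS$ and $U\ne T_0$. So the label of $g\cup\{v\}$ occurs only once. Thus $e$ and $e'$ have the same pattern and $U=U'$, which proves the claim.

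We now apply Lemma~\ref{lem:moves}. Splitting preserves the patterns of the edges and creates no new shared variables. By the claim we can therefore split until every vertex has only one role, and we delete isolated vertices. Roles increase along every edge, so by swapping we can sort the vertices according to their roles. All faces of edges now carry the labels they would have in a blow-up of $\cU_J$, and by relabelling we achieve this for all other sets as well. The resulting configuration $\cC$ satisfies $\Phi(\cC)=\Phi(\fA,E)$. By swapping, this number is also unchanged if we reorder vertices of the same role.

Suppose there are $K$ roles and $\cC$ has at most $m$ vertices of each. Blow up the roles of $\cU_J$ into sets $V_1,\dots,V_K$ of size $n$, and take an $\eps$-good realisation. For $v\in V_1\times\dots\times V_K$ let $G(v)$ be the product of the $Z_e$ over the edges of the copy of $\cU_J$ on $v$. Choose $v_{i,1},\dots,v_{i,m}\in V_i$ independently and uniformly for all $i\in[K]$. Using Jensen's inequality once for each role and once for $y$, we get
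\[
\EE_y\EE_v\prod_{\omega\in[m]^K}G(v_{1,\omega_1},\dots,v_{K,\omega_K})
\ge\big(\EE_y\EE_vG(v)\big)^{m^K}\ge\big(\Phi(\cU_J)-\eps\big)^{m^K}
\]
for small $\eps$.

With probability $1-O(1/n)$ the chosen vertices are distinct. In this case the product on the left includes the factors $Z_e$ of a copy of $\cC$, possibly reordered within the roles, and its other factors are at most $1$. So the left side is at most $\Phi(\cC)+\eps+O(1/n)$. It follows that $\Phi(\cC)\ge\Phi(\cU_J)^{m^K}>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
We first choose $J$ with $\Phi(\cU_J)>0$. In part~\ref{it:one} we take $J=\{1\}$, for which $\Phi(\cU_J)\ge d$. In part~\ref{it:two} consider an $\eps$-good realisation of the structure underlying $\cU_{[M]}$, and put $Z=\sum_aZ_{e^a}$. As $\EE Z\ge Md>1$, we have
\[
\sum_{a\ne b}\EE(Z_{e^a}Z_{e^b})\ge\EE(Z^2-Z)\ge Md(Md-1)>0\,.
\]
Letting $\eps\to0$, we find a two-element set $J$ with $\Phi(\cU_J)>0$.

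Put $Y'=Y\cup\{p_a\colon a\in J\}$, let $\fA$ be any structure, and define $E$ as in Lemma~\ref{lem:sun}. Consider a face $g=e_T$ with $e\in E$ and $T\in\Theta\setminus\cS$. Its label shows that $g$ lies in no edge of $\fA[Y]$, and that it has position $T$ in every edge of $E$ containing it. We may thus identify the integration variable $x_g$ with $y_{T,g}$, which gives
\[
t(\fA[Y'],W)=\int I_x(\fA,E)\prod_{e\in E(\fA[Y])}W(x_e)\,dx\,.
\]
By Lemma~\ref{lem:sun} we can choose $0<\eps<\Phi(\fA,E)$. The integrand is positive at all $\eps$-good realisations of $\fA$, so the integral is positive by Lemma~\ref{lem:Phi}.
\end{proof}

\section{Regular palettes for non-collapsible hypergraphs}\label{sec:palette}

We refine palettes repeatedly, each time adding a linear equation over $\FF_3$ for every obstruction to collapsing. A colouring of $F$ by the last palette induces a chain of partitions of the faces, and some step of this chain must be stationary. Stabilisation arguments of this kind are familiar from finite model theory (see, e.g.,~\cite{GM}). It is the use of linear equations that keeps our palettes exactly regular.

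\begin{proof}[Proof of Proposition~\ref{prop:palette}]
As $F$ is not $\cS$-collapsible, we have $\Theta\not\subseteq\cS$. The \emph{trace} of a colouring on an ordered set $g$ is its restriction to the non-empty subsets of $g$, transferred to $[|g|]$ by the increasing bijection. We write $p[T]$ for the trace of a pattern $p$ on $T\in\Theta$.

Let $P\subseteq C^\Theta$ be a $(d,\cS)$-regular palette and $\emptyset\ne X\subseteq P$. Partition $X\times\Theta$ into classes according to the trace $p[T]$. For $p\in X$ let $D_X(p)$ be the set of all $T$ such that the class of $(p,T)$ has at least two elements. We call $X$ a \emph{core} if no $D_X(p)$ is contained in a copy of $\cS$.

For a core $X$ choose $\alpha_X\colon X\times\Theta\to\FF_3$ that sums to zero on every class and vanishes exactly on the classes of size one. This is possible because $1+2=1+1+1=0$. Also choose $\beta_X\colon X\to\FF_3$ with sum $1$. For $p\in P\setminus X$ put $\alpha_X(p,T)=1$ for all $T$, and $\beta_X(p)=0$.

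Let $\cX$ be the set of cores. We define a palette $P^+$ with colours $C\times\FF_3^\cX$. A pattern in these colours consists of some $p\in C^\Theta$ and maps $u_X\colon\Theta\to\FF_3$ for $X\in\cX$. We put it into $P^+$ if $p\in P$ and
\begin{equation}\label{eq:lin}
\sum_{T\in\Theta}\alpha_X(p,T)\,u_X(T)=\beta_X(p)\qquad\text{for all }X\in\cX\,.
\end{equation}
For fixed $p$ these equations involve disjoint sets of variables. Each has a non-zero coefficient outside any given copy of $\cS$. Hence $P^+$ is $(3^{-|\cX|}d,\cS)$-regular.

Let $P_0$ have one colour and one pattern, and put $P_{i+1}=P_i^+$. All these palettes are regular of positive density. Let $s$ be the number of faces of $F$, and assume for a contradiction that $F$ is $P_s$-colourable. Keeping the order and projecting the colours, we obtain $P_i$-colourings for $0\le i\le s$. Let $\lambda_i(g)$ be the trace of the $i$-th colouring on the face $g$. The partition of the faces by $\lambda_{i+1}$ refines that by $\lambda_i$, so the two coincide for some $i<s$.

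Let $X_0\subseteq P_i$ be the set of patterns of the edges of $F$ in the $i$-th colouring. We claim that it contains no core. Otherwise, let $X\subseteq X_0$ be a core. For each $p\in X$ choose an edge $e^p$ with pattern $p$, and apply~\eqref{eq:lin} to its pattern in the next colouring. Here $u_X(T)$ is the $X$-coordinate of the colour of $e^p_T$. It is determined by $\lambda_{i+1}(e^p_T)$, and hence by $\lambda_i(e^p_T)=p[T]$. When we sum over $p\in X$, the left sides therefore cancel class by class, while the right sides add up to $1$. This proves the claim.

Consequently, every non-empty $X\subseteq X_0$ has an element $p$ for which $D_X(p)$ lies in a copy of $\cS$. Starting with $X_0$, remove such elements one at a time and list them in reverse order. An edge with pattern $p$ has the pattern $T\mapsto p[T]$ under the labelling $\lambda_i$. So $\lambda_i$ and this list show that $F$ is $\cS$-collapsible, a contradiction.
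\end{proof}

\section{Jumps at zero}\label{sec:jump}

In this section we prove Theorem~\ref{thm:jump}. By Theorem~\ref{thm:main} the densities $\pi'_\cS\le\pi_\cS$ vanish on the same hypergraphs. So it suffices to establish the jumps for $\pi'_\cS$ and the non-jumps for $\pi_\cS$.

\subsection{Skeleta and points}
Let $\cS$ be a point. If $F$ is $k$-partite, then $\pi_\cS(F)\le\pi(F)=0$. Otherwise balanced complete $k$-partite $k$-graphs show that $\pi'_\cS(F)\ge k!/k^k$.

Next let $\cS=\{S\colon|S|<j\}$. For $j=k$ every $F$ is $\cS$-collapsible, so assume $j<k$ and put $N=\binom kj$. Use the $j$-subsets of $[k]$ as colours, and let $P$ consist of the patterns with $p(T)=T$ for all $j$-sets $T$. This palette is $(N^{-N},\cS)$-regular.

If $F$ is $P$-colourable, then a face $g=e_U$ with $|U|\ge j$ determines $U$, which is the union of the colours of the $j$-subsets of $g$. Label it by $U$, and label all smaller faces by $0$. There is then only one pattern, and it shows that $F$ is $\cS$-collapsible. By Lemma~\ref{lem:sample} all positive values of $\pi'_\cS$ are therefore at least $N^{-N}$.

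\subsection{All other complexes}
Suppose that $\cS$ is neither a skeleton nor a point. Let $T_0$ be a non-member of $\cS$ of minimum size $j$, and put $N=\binom kj$. Since $\cS$ is not a skeleton, $j<k$ and the number $m$ of $j$-sets in $\cS$ is positive. Since it is not a point, we have $m\ge2$ or $j\ge2$.

Given an integer $M\ge2$, we shall find $F$ with $0<\pi_\cS(F)\le1/M$. As in the work of Piga and Sch\"ulke~\cite{PS}, the idea is to close up a long sequence of extension steps by the pigeonhole principle.

For an arc $ab$ of a finite loopless digraph $D$ define a pattern by
\[
p_{ab}(T)=\begin{cases}
a&\text{if $T\in\cS$ and $|T|=j$,}\\
\ast&\text{if $T\in\cS$ and $|T|\ne j$,}\\
b&\text{if $T=T_0$,}\\
(ab,T)&\text{otherwise.}
\end{cases}
\]
Let $Y(D)$ be the set of these patterns. A homomorphism $D\to D'$ induces a map of labels sending $Y(D)$ into $Y(D')$. So if $Y(D')$ is realisable, then so is $Y(D)$.

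Put $L=M!$ and $R=M^2L$. Let $D_\star$ be the oriented cycle consisting of $R-L$ blocks of the form ``forward, backward, forward'', followed by $R$ backward arcs. It has $L$ more backward than forward arcs.

\begin{lemma}\label{lem:cycle}
If $W$ is $(d,\cS)$-dense and $d>1/M$, then $Y(D_\star)$ is realisable in $W$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:ext}\,\ref{it:one}, the directed path $0\to1\to\dots\to R$ gives a realisable set of patterns. Divide $\{0,\dots,R-1\}$ into $ML$ intervals of size $M$. For each interval in turn, take a new vertex $z$ and apply Proposition~\ref{prop:ext}\,\ref{it:two} to the patterns $p_{az}$ with $a$ in the interval. We obtain a digraph $D$ with $Y(D)$ realisable, in which every interval contains two vertices $a<b$ with a common out-neighbour $z$.

Some difference $g=b-a<M$ arises in at least $L$ intervals, and we select $L/g$ of them. Now walk from $0$ to $R$. Use the block $a\to z\leftarrow b\to b+1$ in each selected interval, and blocks $v\to v+1\leftarrow v\to v+1$ elsewhere. Each selected interval saves $g$ blocks, so there are $R-L$ blocks in all. Returning along the path completes a homomorphism $D_\star\to D$.
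\end{proof}

By Lemmata~\ref{lem:limit} and~\ref{lem:cycle}, every $k$-graph of the form $F=\fF[Y(D_\star)]$ has $\pi_\cS(F)\le1/M$. The following lemma thus completes the proof of Theorem~\ref{thm:jump}.

\begin{lemma}
There is a structure $\fF$ with $\pi_\cS(\fF[Y(D_\star)])>0$.
\end{lemma}

\begin{proof}
Fix an integer $q>LN$. We define a palette $P$ whose colours have a \emph{height} in $\ZZ/q\ZZ$. Membership of a pattern in $P$ depends only on the colours of the $N$ sets of size $j$.

If $m\ge2$, take $N$ colours of each height. A pattern belongs to $P$ in either of two cases:
\begin{itemize}
\item no colour appears on $m$ or more of the $j$-sets;
\item exactly $m$ of the $j$-sets have a common colour of some height $h$, and the others have distinct colours of height $h+1$.
\end{itemize}
If $m=1$, let the colours be the heights themselves. Enumerate the $j$-subsets of $[k]$ as $T^1,\dots,T^N$, and put $p$ into $P$ if $p(T^i)-i$ does not depend on $i$.

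In both cases any colouring of any $m$ of the $j$-sets extends to a member of $P$. So $P$ is $(d,\cS)$-dense for some $d>0$. By Lemma~\ref{lem:sample} it remains to find $\fF$ such that $F=\fF[Y(D_\star)]$ is not $P$-colourable.

Let $\fB$ contain a copy of every structure on at most $k$ vertices with labels from $Y(D_\star)$. Let $\fF$ be given by Theorem~\ref{thm:NR} for $\fB$ and twice as many colours as $P$ has. Assume that an ordering $\prec$ and a colouring $\chi$ show $F$ to be $P$-colourable. Extend $\chi$ arbitrarily to all subsets of $\fF$, and record in addition for every pair whether $\prec$ agrees on it with the order $<$ of $\fF$.

We pass to a copy of $\fB$ in which these data depend only on isomorphism types. For a vertex $a$ of $D_\star$, consider the $j$-sets in this copy that have label $a$ and whose proper non-empty subsets have label $\ast$. They all have the same colour, whose height we call $h(a)$. For every arc $ab$ the copy contains a $k$-set with pattern $p_{ab}$, and this is an edge of $F$.

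If $m\ge2$, then $m$ of the $j$-subsets of this edge have the same colour, of height $h(a)$. Whatever the ordering $\prec$ is, it follows that $h(b)=h(a)+1$.

If $m=1$, then $j\ge2$ and all vertices of the edge have label $\ast$. For pairs of such vertices, whether the two orders agree depends only on the label of the pair. It cannot happen that they agree for a label $\gamma$ and disagree for a label $\gamma'$. For then a triple $u<v<w$ with $uv$ and $vw$ labelled $\gamma$ and $uw$ labelled $\gamma'$ would satisfy $u\prec v\prec w\prec u$. So on the vertices labelled $\ast$ in our copy, $\prec$ is either $<$ or its reverse. By the definition of $P$, there is an integer $\delta$ with $0<|\delta|<N$ such that $h(b)=h(a)+\delta$ for every arc $ab$.

Put $\delta=1$ in the case $m\ge2$. Summing around $D_\star$ now gives $L\delta\equiv0\pmod q$ in both cases, contrary to $q>LN$.
\end{proof}

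\section{Concluding Remarks}

\subsection{Dense versus quasirandom hypergraphs}
Theorem~\ref{thm:main} compares $\pi_\cS$ and $\pi'_\cS$ only at zero. It does not classify the hypergraphs for which their positive values differ, and it does not decide the cliques $K_9^{(3)}$ and $K_{10}^{(3)}$ left open in~\cite{BPRRS}. Linear equations that depend on the positions can, however, give sharp quasirandom constructions as well.

\begin{exmp}
Colour the pairs $ij$ by $(a_{ij},b_{ij})\in\FF_2^2$, and let $i<j<\ell$ form an edge if
\[
a_{ij}+a_{i\ell}+b_{i\ell}+b_{j\ell}=1\,.
\]
This palette is $(1/2,\wedge)$-regular. Suppose all triples in $[7]$ are edges, and let $1<i<j<\ell<7$. Adding the equations of the seven triples $ij\ell$, $1i\ell$, $1j\ell$, $ij7$, $i\ell7$, $1j7$, and $1\ell7$ gives $a_{1i}+a_{1\ell}=1$. This cannot hold for all of $(i,\ell)=(2,4),(4,6),(2,6)$. Together with $\pi_\wedge(K_8^{(3)})=1/2$ from~\cite{RRS-cherry}, we get
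\[
\pi'_\wedge(K_7^{(3)})=\pi'_\wedge(K_8^{(3)})=\tfrac12\,.
\]
\end{exmp}

\subsection{The smallest positive densities}
For a non-collapsible $F$, Section~\ref{sec:palette} bounds $1/\pi'_\cS(F)$ by a tower whose height is linear in the number of faces. For $1/\pi_\wedge(F)$, Lin, Ma, and Zhou~\cite{LMZ} have a doubly exponential bound, but their construction only ensures a lower bound on the codegrees of the palette.

\begin{prob}
Is $1/\pi'_\wedge(F)$ bounded by a tower of fixed height in $|V(F)|$ whenever $\pi'_\wedge(F)>0$?
\end{prob}

\end{document}
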